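\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}

\title[Fundamental gap comparison]{Fundamental Gap Comparison under a Lower Sectional Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental gap of a convex domain in hyperbolic space has no lower bound in terms of the diameter $D$. We show that a sharp comparison with a one-dimensional model is restored when the model also depends on the first eigenvalue $\lambda_1$. The comparison holds for convex domains of small inradius in variable curvature of either sign, and it characterizes lower bounds for the sectional curvature. Every convex domain in $\mathbb H^n$ has gap at least $\frac{3\pi^2}{D^2}\exp(-C_n\sqrt{\lambda_1}(\cosh\frac D2-1))$, and the optimal constant in the exponent as $\lambda_1\to\infty$ is $\pi$. We also prove the bound $3\pi^2/D^2$ for all convex domains of every metric close to the round metric on $\mathbb S^n$.
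\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a complete connected Riemannian manifold of bounded geometry: the injectivity radius is positive, and the curvature tensor and each of its derivatives are bounded. A \emph{convex domain} is a bounded nonempty open set $\Omega\ne M$ in which any two points are joined by a minimizing geodesic of $M$ lying in $\Omega$. We write $D$ for its diameter, $\lambda_1<\lambda_2$ for its first Dirichlet eigenvalues, and $\Gamma(\Omega)=\lambda_2-\lambda_1$.

Andrews and Clutterbuck \cite{AC} proved $\Gamma\ge3\pi^2/D^2$ in $\R^n$ and conjectured an analogue in constant curvature. On the sphere this was established in \cite{SWW,HWZ,DSW}. In $\mathbb H^n$, however, $D^2\Gamma$ can be arbitrarily small for every $D$ \cite{BCNSWW}, and small gaps occur as soon as one sectional curvature is negative \cite{KN}. Lower bounds have been obtained under further conditions on the domain, such as horoconvexity \cite{KT,DENW} or an interior rolling ball \cite{OSW}. In variable positive curvature there are estimates on certain surfaces \cite{KNTW,KTW}, and for domains with sufficiently curved boundary in conformal deformations of spheres \cite{KST} and in $\mathbb{CP}^n$ \cite{Xia,Cho}.

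We find the comparison that survives in general. Let $\sn_\kappa,\cs_\kappa$ be the solutions of $y''+\kappa y=0$ with initial data $(0,1)$ and $(1,0)$. Let $\bar\Gamma(\kappa,D,\lambda)$ be the Dirichlet gap of
\begin{equation}\label{model}
-\frac{d^2}{ds^2}+\lambda\,\frac{\max_{[-D/2,D/2]}\cs_\kappa^2}{\cs_\kappa^2(s)}\qquad\text{on }\left(-\tfrac D2,\tfrac D2\right).
\end{equation}
The potential has minimum $\lambda$. It is a single well for $\kappa>0$, a constant for $\kappa=0$, and a double well for $\kappa<0$.

\begin{theorem}\label{main}
Suppose $\sec_M\ge\kappa_0>\kappa$, and let $D_1<\infty$. There is $r_0>0$, depending only on $n,\kappa,\kappa_0,D_1$ and the bounds on the geometry, such that every convex domain with $D\le D_1$ and inradius at most $r_0$ satisfies
\begin{equation}\label{comparison}
\lambda_2-\lambda_1\ \ge\ \bar\Gamma(\kappa,D,\lambda_1).
\end{equation}
Conversely, if \eqref{comparison} holds for all sufficiently small convex domains of a manifold $M$, then $\sec_M\ge\kappa$.
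\end{theorem}

For fixed $D$ and $\lambda\to\infty$, the model gap is asymptotic to $2\sqrt{\kappa\lambda}$ if $\kappa>0$, and is exponentially small if $\kappa<0$. In particular we can say how small the gap can be in hyperbolic space.

\begin{theorem}\label{hyp}
{\rm(a)} There is $C_n$ such that every convex domain in $\mathbb H^n$ satisfies
\[
\lambda_2-\lambda_1\ge\frac{3\pi^2}{D^2}\exp\Big(-C_n\sqrt{\lambda_1}\,\big(\cosh\tfrac D2-1\big)\Big).
\]
{\rm(b)} For every $D>0$, as $\Omega$ ranges over the convex domains in $\mathbb H^n$ of diameter at most $D$,
\[
\liminf_{\lambda_1(\Omega)\to\infty}\frac{\log\Gamma(\Omega)}{\sqrt{\lambda_1(\Omega)}}=-\pi\big(\cosh\tfrac D2-1\big).
\]
\end{theorem}

The uniformity of $r_0$ also shows that the spherical theorem is stable under perturbation of the metric, with no loss in the constant and no restriction on the domain.

\begin{theorem}\label{round}
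The round metric on $\mathbb S^n$, $n\ge2$, has a $C^\infty$ neighborhood in which every convex domain of every metric satisfies $\lambda_2-\lambda_1\ge3\pi^2/D^2$.
\end{theorem}

The first eigenfunction $u$ need not be log-concave in these settings \cite{Shih}. Our main tool is a log-concavity estimate whose defect is significant only where $u$ is very small. To state it, let $\diam\Omega\le D$ and rescale all lengths by $1/D$. Normalize $\max u=1$, and set
\begin{equation}\label{param}
v=-\log u,\quad K=D^2,\quad\lambda=D^2\lambda_1,\quad\eta=K\lambda,\quad\beta=\sqrt{1+\eta},\quad\sigma=\frac\eta{1+\eta}.
\end{equation}
The rescaled metric has curvature $O(K)$, and $\lambda$ is the rescaled first eigenvalue. For $x\ne y$ let $e$ be the unit tangent of the geodesic from $x$ to $y$, and put
\[
s=\tfrac12d(x,y),\qquad Z(x,y)=\langle\nabla v(y),e\rangle-\langle\nabla v(x),e\rangle .
\]

\begin{theorem}\label{logc}
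Let $\sec_M\ge\kappa_0$ and $\alpha,\tau\in(0,1)$. There is $A$, depending only on $\alpha,\tau,\kappa_0,n$ and the bounds on the geometry, with the following property. Let $\Omega$ be a smooth convex domain with positive definite second fundamental form, $\diam\Omega<D\le1/A$ and $\lambda\ge A$. If $\psi$ is $\alpha$-admissible (Definition \ref{adm}), then in the rescaled metric
\[
Z(x,y)\ge2\psi(s)-AK\big(v(x)+v(y)\big)-\tau\sigma\sqrt\beta\qquad\text{for all }x\ne y.
\]
\end{theorem}

The function $Z$ is the one studied in \cite{AC,SWW}, and by coupling in \cite{GLL,CWY}. In general its equation contains the contraction of $\nabla^2u/u$ with a nonnegative curvature matrix. This term has no sign, which obstructs the maximum principle. We observe that its \emph{time average} along the ground state diffusion is almost nonpositive, and we replace the maximum principle by a contraction argument over a short time interval.

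\begin{remark}
The number $r_0$ is not effective. We do not prove \eqref{comparison} at the endpoint $\kappa=\kappa_0$, or for domains of large inradius.
\end{remark}

\subsection*{Outline of the paper}
Section 2 collects facts about the model and about convex domains. Theorem \ref{logc} is proved in \S3, and all lower bounds for the gap in \S4. In \S5 we compute the eigenvalue asymptotics of thin tubes, which give the converse in Theorem \ref{main} and the upper bound in Theorem \ref{hyp}(b).

\section{Preliminaries}

Constants $c,C>0$ may change from line to line. In a sequence of domains the manifold may vary, with uniform bounds on the geometry. For $k>0$ put
\begin{equation}\label{action}
S_k(D)=\int_{-D/2}^{D/2}\Big(\frac{\cosh^2(kD/2)}{\cosh^2(ks)}-1\Big)^{1/2}ds=\frac\pi k\Big(\cosh\frac{kD}2-1\Big).
\end{equation}
This is strictly increasing in $k$, and $S_k(D)\sim\pi kD^2/8$ as $D\to0$.

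Let $G_r(b)$ be the Dirichlet gap of $-d^2/ds^2+bs^2$ on $(-r,r)$, with normalized eigenfunctions $\varphi_1,\varphi_2$, and let $G=G_{1/2}$. We choose the sign so that $(\varphi_2/\varphi_1)'>0$. Then $G'(b)=\int s^2(\varphi_2^2-\varphi_1^2)>0$, and $G(b)\sim2\sqrt b$ as $b\to\infty$. The function $\psi_{b,r}=-\varphi_1'/\varphi_1$ solves
\begin{equation}\label{riccati}
\psi''-2\psi\psi'=-2bs,\qquad\psi(0)=0,
\end{equation}
and $\psi'(0)$ is the first eigenvalue. Moreover $\psi'$ is nondecreasing on $[0,r)$. For $b\ge0$ this follows from \eqref{riccati} and the bound $\psi'\ge\sqrt b$ of \cite{BL}. For $b<0$ it follows from $(\varphi_1^2\psi'')'=2\varphi_1^2(\psi'^2-b)$.

\begin{lemma}\label{modelasym}
Fix $\kappa$, let $D$ stay bounded (with $D<\pi/\sqrt\kappa$ if $\kappa>0$), and let $\eta=\lambda_1D^4$ and $\bar\Gamma=\bar\Gamma(\kappa,D,\lambda_1)$.
\begin{enumerate}
\item As $D\to0$, $D^2\bar\Gamma=G(\kappa\eta)+O(D^2\eta)$.
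\item If $\kappa>0$ and $\eta\to\infty$, then $\bar\Gamma=(2+o(1))\sqrt{\kappa\lambda_1}$.
\item If $\kappa=-k^2<0$ and $\eta\to\infty$, then $D^2\bar\Gamma\le\exp(-(1-o(1))S_k(D)\sqrt{\lambda_1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescaled to the unit interval, the potential is a constant plus $\kappa\eta s^2+O(D^2\eta)$, which gives (1). Part (2) is the harmonic approximation at a nondegenerate minimum. For (3), Agmon's estimate shows that the even ground state has mass at most $\exp(-(1-\eps)S_k(D)\sqrt{\lambda_1})$ in a small fixed neighborhood of $0$ in the unit interval. Multiply it by an odd function equal to $\pm1$ outside that neighborhood.
\end{proof}

At a point $x\in\partial\Omega$, a convex domain lies locally in the image under $\exp_x$ of a half-space \cite{CG}. This holds at a scale depending only on the geometry. Let $\delta=d(\cdot,\partial\Omega)$.

\begin{lemma}\label{dist}
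There is $\delta_0>0$ such that on $\{\delta\le\delta_0\}$, in the barrier and distributional senses,
\begin{equation}\label{delta}
\nabla^2\delta\le C\delta,\qquad-\Delta\sqrt\delta\ge\tfrac18\delta^{-3/2}.
\end{equation}
If $\phi\in H_0^1(\Omega)$ is bounded and $\Delta|\phi|\ge-\mu\|\phi\|_\infty$ with $\mu\ge1$, then
\begin{equation}\label{holder}
|\phi|\le C(\sqrt\mu\,\delta)^{1/2}\|\phi\|_\infty .
\end{equation}
If the inradius $r$ is at most $\delta_0$, then $cr^{-2}\le\lambda_1<\lambda_2\le Cr^{-2}$, and
\begin{equation}\label{interior}
|\nabla\log u|^2+|\nabla^2\log u|\le C\delta^{-2}.
\end{equation}
A convex domain of small diameter is exhausted by smooth convex domains with positive definite second fundamental form.
\end{lemma}
\begin{proof}
Let $x'$ be a boundary point nearest to $x$. The distance to the exponential image of the supporting hyperplane at $x'$ is an upper barrier for $\delta$ at $x$. This hypersurface has zero second fundamental form at $x'$, so the Riccati equation gives \eqref{delta}. The maximum principle on $\{\delta<\delta_0/\sqrt\mu\}$ gives \eqref{holder}. The positive supersolution $\sqrt\delta$ gives $\lambda_1\ge1/(8r^2)$, an inscribed ball bounds $\lambda_2$, and \eqref{interior} follows from Harnack's inequality and interior estimates on $B(x,\delta(x))$. Finally, on a small domain $-\log\delta+Cd(p,\cdot)^2$ is proper and strictly convex. Smooth it as in \cite{GW} and take sublevel sets.
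\end{proof}

We also use the standard bound $p_t(x,x)\le Ct^{-n/2}$, $t\le1$, for the Dirichlet heat kernel. It gives $\|u_i\|_\infty\le C(1+\lambda_i)^{n/4}\|u_i\|_2$ for eigenfunctions.

\begin{lemma}\label{limit}
Suppose that $(M_j,p_j)$ converges smoothly to $\R^n$ or $\mathbb S^n$, and that $\Omega_j\supset B(p_j,c)$ are convex. Along a subsequence, $\overline\Omega_j$ converges locally in the Hausdorff sense to the closure of an open convex set $\mathcal C$, and each compact subset of $\mathcal C$ eventually lies in $\Omega_j$. In the first case the eigenvalues of $\Omega_j\cap B(p_j,R)$ converge to those of $\mathcal C\cap B_R$. In the second, $\mathcal C$ lies in a hemisphere and the eigenvalues of $\Omega_j$ converge to those of $\mathcal C$.
\end{lemma}
\begin{proof}
A Hausdorff limit is convex. By the supporting half-spaces, boundary points of $\Omega_j$ cannot converge to one of its interior points. The eigenvalues converge by domain monotonicity, since convex bodies have Lipschitz boundary.
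\end{proof}

For $\omega$ continuous and bounded below on $[0,\frac12)$, let $\varrho=\exp(-2\int_0^s\omega)$ and
\[
\Lambda(\omega)=\inf\Big\{\int_0^{1/2}\varphi'^2\varrho\Big/\int_0^{1/2}\varphi^2\varrho\ :\ \varphi\text{ Lipschitz},\ \varphi(0)=0\Big\}.
\]
Extending $\varphi$ by a constant and then oddly gives the first inequality below. The substitution $\varphi\mapsto e^{-\mu s}\varphi$ gives the second.
\begin{equation}\label{Lambda}
\Lambda(\psi_{b,r})\ge G_r(b)\quad(r\ge\tfrac12),\qquad\sqrt{\Lambda(\omega-\mu)}\ge\sqrt{\Lambda(\omega)}-\mu\quad(\mu\ge0).
\end{equation}
The next lemma is a version of the gap comparison in \cite{AC} that allows $\omega(0)<0$.

\begin{lemma}\label{oneD}
Let $V$ be smooth on an interval $I$ with $|I|<1$, and suppose $V'(y)-V'(x)\ge2\omega(\frac{y-x}2)$ for $x<y$. Then $\int_If'^2e^{-2V}\ge\Lambda(\omega)\inf_c\int_I(f-c)^2e^{-2V}$ for all $f$.
\end{lemma}
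\begin{proof}
By exhaustion we may take $I$ compact. Fix $r\in(|I|/2,\frac12)$ and extend $\omega$ continuously to the left. Let $\varphi>0$ be the first eigenfunction of $\varphi''-2\omega\varphi'=-\Lambda_\eps\varphi$ with $\varphi(-\eps)=\varphi'(r)=0$. Then $\varphi'>0$ on $[0,r)$ and $\lim_{\eps\to0}\Lambda_\eps\ge\Lambda(\omega)$.

Let $f$ be the increasing Neumann eigenfunction, $f''-2V'f'=-\mu f$. The maximum $m$ of $(f(y)-f(x))/\varphi(\frac{y-x}2)$ over $x\le y$ is attained at distinct interior points. There $f'(x)=f'(y)=m\varphi'/2$ and $f''(y)-f''(x)\le m\varphi''$. The two equations now give $\mu\ge\Lambda_\eps$.
\end{proof}

We need the following two known results.

\begin{theorem}[Klartag \cite{Kl}]\label{needle}
Let $\Omega$ be a convex domain with $\Ric\ge R_0$, and let $\phi$ be bounded with $\int_\Omega\phi=0$. Up to a null set, $\Omega$ is partitioned into points and minimizing geodesics, and the volume disintegrates into measures on the pieces. On almost every piece $\phi$ has integral zero. On almost every geodesic the density $J$ is smooth and positive, with $-(\log J)''\ge R_0+\frac1{n-1}((\log J)')^2$.
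\end{theorem}

\begin{theorem}[Amato, Bucur, Fragal\`a {\cite[Theorem 1]{ABF}}]\label{abf}
A convex domain in $\R^n$, $n\ge2$, of diameter $D$ and width $w$ satisfies $\Gamma\ge3\pi^2/D^2+c_nw^6/D^8$.
\end{theorem}

\begin{definition}\label{adm}
In the notation \eqref{param}, a function $\psi\in C^2([0,\frac12))$ with $\psi(0)\le0$ is \emph{$\alpha$-admissible} if there is $g\in C^2([0,\frac12))$ with $\alpha\le g\le1$, $g'\le0$ and $|g'|+|g''|\le1/\alpha$ such that
\begin{gather}
q:=2\psi'-\frac{g''-2\psi g'}g\ \ge\ \alpha\beta,\label{H1}\\
\psi''-2\psi\psi'+2\kappa_0\eta s\ \ge\ \alpha\sigma\mathcal S,\qquad\mathcal S:=(\beta s+|\psi|)(q+|\psi'|).\label{H2}
\end{gather}
If $\kappa_0>0$ we also require $g\equiv1$ and $\psi\ge0$.
\end{definition}

\section{Proof of Theorem \ref{logc}}

We work in the rescaled metric, in normal coordinates centered in $\Omega$. The metric is Euclidean up to $O(K)$ in each $C^k$. Its curvature is $KR^0+O(K^{3/2})$, where $R^0$ is a bounded constant tensor with sectional curvatures at least $\kappa_0$. In this section $C$ may depend on $\alpha$. Put
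\[
W=\nabla^2v,\qquad U=\nabla^2u/u=dv\otimes dv-W,\qquad L=\Delta-2\nabla v\cdot\nabla .
\]
Then $\operatorname{tr}U=-\lambda$ and $|U|\le C\delta^{-2}$. The operator $L$ is symmetric for the probability measure $d\rho=u^2\,d\mathrm{vol}/\|u\|_2^2$. Its diffusion $x_t$ has transition density $e^{\lambda t}p_t(x,y)u(y)/u(x)$ and never reaches $\partial\Omega$.

\subsection{Time averages}

\begin{lemma}\label{average}
Let $t\le1$, and let $\xi$ be a constant Euclidean unit vector. Each of the random variables
\[
Y=v(x_t),\qquad Y=\int_0^t\Big(\frac1{8\delta(x_r)^2}-\lambda\Big)dr,\qquad Y=\frac12\int_{1/\lambda}^tU_{x_r}(\xi,\xi)\,dr\quad(t\ge1/\lambda)
\]
satisfies $\EE_xe^Y\le C\lambda^{n/4}e^{v(x)}$.
\end{lemma}
\begin{proof}
In the first case $\EE_xe^Y=e^{v(x)}e^{\lambda t}(e^{t\Delta}1)(x)$. For $t\le1/\lambda$ the bound is clear. For $t\ge1/\lambda$ it follows from $\|e^{\Delta/\lambda}\|_{L^2\to L^\infty}\le C\lambda^{n/4}$ and the spectral theorem.

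In the second case let $B_t$ be the diffusion of $\Delta$ killed at $\partial\Omega$. Then $\EE_xe^Y=e^{v(x)}\EE_x[u(B_t)\exp\int_0^t\frac18\delta(B_r)^{-2}dr]$. By \eqref{holder}, $u\le C\lambda^{1/4}\sqrt\delta$. By \eqref{delta}, $\sqrt{\delta(B_t)}\exp\int_0^t\frac18\delta^{-2}$ is a supermartingale. This gives the bound.

In the third case let $X=\xi/\sqrt2$ and $\phi\in C_c^\infty(\Omega)$. Integration by parts gives
\begin{align*}
\int\phi^2u\,\nabla^2u(X,X)&=-\int\phi^2(Xu)^2-2\int\phi u\,(X\phi)(Xu)+\frac12\int u^2\operatorname{div}\big(\phi^2\operatorname{div}(X\otimes X)\big)\\
&\le\int u^2(|\nabla\phi|^2+\phi^2).
\end{align*}
Thus $L+U(X,X)\le1$ as a form on $L^2(\rho)$. The law of $x_{1/\lambda}$ has a density with respect to $\rho$ of $L^2(\rho)$ norm at most $C\lambda^{n/4}e^{v(x)}$. Apply the Feynman--Kac formula on an exhaustion of $\Omega$, and then the Cauchy--Schwarz inequality.
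\end{proof}

\subsection{The two-point inequality}
Complete $e$ to a parallel orthonormal frame $e_1,\dots,e_{n-1},e$ along the geodesic from $x$ to $y$. On $\Omega\times\Omega$ off the diagonal, set $E_i=(e_i,e_i)$ for $i<n$ and $E_n=(-e,e)=\nabla d$. Put
\[
\bv=v(x)+v(y),\qquad\bU=U(x)+U(y),\qquad F=\delta(x)^{-2}+\delta(y)^{-2}.
\]
Let $p$ be the component of $\nabla v(y)-\nabla v(x)$ orthogonal to $e$, in the parallel frame. With $\kappa_+=\max(\kappa_0,0)$ and $\chi=\exp(-\kappa_+Ks^2/2)$, define
\begin{gather*}
\LL=\sum_{i=1}^n\nabla^2_{E_i,E_i}-2\nabla_{\nabla\bv},\qquad\widetilde\LL=\LL+\frac{2g'}gE_n,\\
\Phi=\frac{\chi Z-2\psi(s)}{g(s)},\qquad z=\frac{y-x}{2g(s)}\in\R^n.
\end{gather*}
For a unit vector $e$, the matrix $T(e)=R^0(\cdot,e,e,\cdot)-\kappa_0I+\kappa_+e\otimes e$ is nonnegative. So $\mathcal A(z)=2|z|T(z/|z|)$ is nonnegative, Lipschitz and homogeneous of degree one.

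\begin{lemma}\label{twopoint}
There is a function $\hat q=(1+O(K))q$ such that
\begin{align*}
\widetilde\LL\Phi\le{}&\hat q\,\Phi+K\langle\mathcal A(z),\bU\rangle-\frac{|p|^2}{2s}-2\alpha\sigma\mathcal S\\
&+CK\big(\sqrt K\,sF+\sqrt F\big)+CK\big(|Z|+\eta s+(s+|\psi|)|\psi'|\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $H=\nabla^2d$ and $R=KR^0(\cdot,e,e,\cdot)$. The form $H$ annihilates $(e,0)$ and $(0,e)$. On a pair $(X,X')$ orthogonal to $e$, it is the index form of the Jacobi field with these end values, which equals
\[
\Big\langle\Big(\frac1{2s}+\frac{sR}3\Big)(X'-X),X'-X\Big\rangle-sR(X,X)-sR(X',X')+O(K^{3/2}s)(|X|^2+|X'|^2).
\]
In particular $\LL s=-Z+O(Ks)$. Also $E_ns=1$, and $E_is=0$ for $i<n$.

We have $Z=\langle\nabla\bv,\nabla d\rangle$, and $\Delta\nabla v=2W\nabla v+\Ric(\nabla v)$ because $\Delta v=|\nabla v|^2+\lambda$. Hence
\[
\LL Z=\Ric(\nabla\bv,\nabla d)+\sum_i\langle\nabla\bv,\nabla^2_{E_i,E_i}\nabla d\rangle+2\sum_iH(E_i,\nabla^2\bv\,E_i)-2H(\nabla\bv,\nabla\bv).
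\]
The vectors $\nabla^2_{E_i,E_i}\nabla d$ vanish in Euclidean space. After magnification by $1/s$ the metric is Euclidean up to $O(Ks^2)$, so they are $O(K)$ here. The first two terms are therefore $O(K\sqrt F)$, and the formula for $H$ gives
\[
\LL Z\le2s\langle R,\bU\rangle-\frac{3|p|^2}{4s}+CK(\sqrt K\,sF+\sqrt F).
\]
Write $v_e=\langle\nabla v,e\rangle$. Since $E_nZ=W_x(e,e)+W_y(e,e)$,
\[
2s\langle R,\bU\rangle=2Ks\langle T(e),\bU\rangle-4\kappa_0\eta s-2\kappa_+Ks\big(v_e(x)^2+v_e(y)^2-E_nZ\big).
\]
On the other hand,
\[
\LL(\chi Z)=\chi\big(\LL Z-2\kappa_+Ks\,E_nZ+\kappa_+KsZ^2\big)+O(K|Z|).
\]
The terms $E_nZ$ cancel, and $Z^2\le2v_e(x)^2+2v_e(y)^2$. Next, using $Z=(g\Phi+2\psi)/\chi$,
\[
\LL(-2\psi)=-2(\psi''-2\psi\psi')+\frac{2\psi'}\chi\,g\Phi+O\big(K(s+|\psi|)|\psi'|\big).
\]
Finally $g\widetilde\LL\Phi=\LL(g\Phi)-\Phi\LL g$. If $g\not\equiv1$, then $\chi\equiv1$ and
\[
-\Phi\LL g=-(g''-2\psi g'+O(K))\Phi+gg'\Phi^2,
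\]
where the last term is nonpositive. Add these relations, divide by $g$, and use \eqref{H2}. Passing from the parallel frame to coordinates changes $2\chi KsT(e)/g$ into $K\mathcal A(z)+O(K^2s)$.
\end{proof}

\subsection{Contraction over a short time}
Let $\eps\in(0,1)$ be small, and set
\[
h=\eps/\beta,\qquad\zeta=\eta h=\eps\sigma\beta .
\]
The constants $C$ do not depend on $\eps$. We choose $\eps$ first and then take $K$ small and $\lambda$ large. So we may assume that $\lambda h\ge1$ (that is, $K\le\zeta$), that $\sqrt K/h\le q$, and that $K/\sigma=K+1/\lambda\le\eps$.

The operator $\LL$ generates the reflection coupling \cite{Ken,Cr} of two $L$-diffusions. We let them move together after their meeting time $t_*$. Let $(x_t,y_t)$ be the corresponding process for $\widetilde\LL$, started at any pair of distinct points. The extra drift is bounded and lies along a direction of the noise. By Girsanov's theorem, the new law on $[0,1]$ has relative entropy at most $C$ with respect to the old one. The entropy inequality then gives $\EE Y\le\log\EE^{\LL}e^Y+C$ for any $Y$.

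Put $\mathcal D=(\int_0^hF\,dt-16\lambda h)_+$. Lemma \ref{average} yields, for $t\le h$,
\begin{equation}\label{means}
\EE\bv_t\le\bv_0+C\log\lambda,\qquad\max\Big\{\EE\mathcal D,\ \EE\int_0^h\langle\mathcal A(z_0),\bU\rangle dt\Big\}\le C(\bv_0+\log\lambda).
\end{equation}
For the last bound we diagonalize $\mathcal A(z_0)\ge0$, and on $[0,1/\lambda]$ we use $|\bU|\le CF$.

Let $w_t=\exp(-\int_0^t(\hat q+C_1\zeta))$ for $t\le t_*$, and $w_t=0$ afterwards. The constant $C_1$ is fixed below. For small $\eps$, \eqref{H1} gives $q/2\le\hat q+C_1\zeta\le3q$. By It\^o's formula,
\begin{equation}\label{ito}
w_t\Phi_t=\Phi_0+N_t+\int_0^tw\big(\widetilde\LL\Phi-\hat q\Phi-C_1\zeta\Phi\big)\qquad(t<t_*),
\end{equation}
where $N$ is a local martingale.

The strict convexity of $\Omega$ implies that $W$ is bounded below \cite[Lemma 3.4]{SWW}. Since $\psi$ is bounded on $[0,\frac12\diam\Omega]$, the function $\Phi$ is bounded below as well. The integrand in \eqref{ito} is thus at most a multiple of $F$, with a constant depending on $\Omega$ and $\psi$. So $N$ is bounded below by an integrable variable. It follows that $N$ converges at $h\wedge t_*$ and that $\EE N_{h\wedge t_*}\le0$.

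We now freeze the coefficient of $\bU$ at time $0$. Let $\mathcal O=\sup_{t\le h}|w_tz_t-z_0|\le C$. Since $w\mathcal A(z)=\mathcal A(wz)$ and $\sqrt F\le\sqrt\lambda+F/\sqrt\lambda$,
\begin{equation}\label{freeze}
\begin{split}
\int_0^hw\Big(K\langle\mathcal A(z),\bU\rangle+CK(\sqrt K\,sF+\sqrt F)\Big)\le{}&K\int_0^h\langle\mathcal A(z_0),\bU\rangle+C\zeta\big(\mathcal O+\sqrt K|z_0|\big)\\
&+CK\mathcal D+CK\sqrt\lambda\,h .
\end{split}
\end{equation}
The process $z_t$ has bounded diffusion coefficients, and $|\widetilde\LL z|\le C(1+|Z|+|p|+Ks\sqrt F)$. Hence
\[
\mathcal O\le\mathcal O'+C\int_0^hw\big(qs+|Z|+|p|+Ks\sqrt F\big),\qquad\EE\mathcal O'\le C\sqrt h,
\]
where $\mathcal O'$ is $Ch$ plus the maximum of the martingale part. We also have
\[
ws\le C(\mathcal O+|z_0|),\qquad K\int_0^h\sqrt F\le C\sqrt K+\frac{K\mathcal D}{\sqrt\lambda},\qquad|z_0|\le\mathcal O+\frac Ch\int_0^hws .
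\]
Absorbing $C\sqrt K\mathcal O$ and using $\sqrt K/h\le q$, we get
\begin{equation}\label{osc}
\mathcal O+\sqrt K|z_0|\le C\mathcal O'+C\int_0^hw(qs+|Z|+|p|)+\frac{CK\mathcal D}{\sqrt\lambda}.
\end{equation}

Insert Lemma \ref{twopoint}, \eqref{freeze} and \eqref{osc} into \eqref{ito}, noting that $\zeta\le\sqrt\lambda$. Three kinds of error remain under the integral.
\begin{itemize}
\item We have $C\zeta|p|\le|p|^2/(2s)+C\zeta qs$.
\item Since $|Z|\le2|\Phi|+4|\psi|$, the terms in $|Z|$ are at most $C_1\zeta|\Phi|+C\zeta|\psi|$. This defines $C_1$. We then use $|\Phi|-\Phi=2\Phi_-$.
\item By \eqref{H1}, $C\zeta(qs+|\psi|)+CK(\eta s+(s+|\psi|)|\psi'|)\le C(\eps\sigma+K)\mathcal S\le2\alpha\sigma\mathcal S$.
\end{itemize}
Taking expectations and using \eqref{means}, we obtain
\begin{equation}\label{window}
\EE[w\Phi]_{h\wedge t_*}\le\Phi_0+C\zeta\,\EE\int_0^{h\wedge t_*}\Phi_-+CK(\bv_0+\log\lambda)+C\zeta\sqrt h+CK\sqrt\lambda\,h .
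\end{equation}

For $\vartheta>0$ let $m=\sup(-\Phi-\vartheta\bv)_+$, which is finite. Then $\Phi_-\le m+\vartheta\bv$. At time $t_*$ the limit of $\Phi$ is $-2\psi(0)/g(0)\ge0$, and $w_h\le e^{-\alpha\eps/2}$ if $t_*>h$. Since $\zeta h\le\eps^2$, \eqref{means} and \eqref{window} give
\[
-\Phi_0\le(e^{-\alpha\eps/2}+C\eps^2)(m+\vartheta\bv_0+C\vartheta\log\lambda)+CK(\bv_0+\log\lambda)+C\zeta\sqrt h+CK\sqrt\lambda\,h .
\]
For small $\eps$ the first factor is at most $1-\alpha\eps/4$. Choose $\vartheta=4CK/(\alpha\eps)$, so that the coefficient of $\bv_0$ on the right is at most $\vartheta$. Taking the supremum over starting pairs, we find
\[
m\le\frac C\eps\Big(\frac{K\log\lambda}\eps+\zeta\sqrt h+K\sqrt\lambda\,h\Big)=C\Big(\frac{\beta^{3/2}\log\lambda}{\eps^2\lambda}+\sqrt\eps+\sqrt{\frac\beta\lambda}\Big)\sigma\sqrt\beta .
\]
As $\beta\le\sqrt{1+\lambda}$, we have $m\le\frac\tau2\sigma\sqrt\beta$ once $\eps$ is small and $\lambda$ is large. Now $\chi Z\ge2\psi-m-\vartheta\bv$, and $\psi\ge0$ whenever $\chi\not\equiv1$. Hence $Z\ge2\psi-2m-2\vartheta\bv$, which proves Theorem \ref{logc}.\qed

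\section{Gap Estimate}

Throughout this section $\sec\ge\kappa_0$ with $\kappa_0\ne0$. We consider sequences of convex domains, suppress the index, and pass to subsequences freely.

\subsection{Small diameter}

\begin{proposition}\label{small}
Suppose $D\to0$ and $\eta\to\eta_\infty\in[0,\infty]$.
\begin{enumerate}
\item If $\kappa_0>0$ or $\eta_\infty<\infty$, then $D^2\Gamma\ge(1-o(\sigma))\,G(\kappa_0\eta)$.
\item If $\kappa_0<0$ and $\eta_\infty=\infty$, then $D^2\Gamma\ge\exp\big(-(\frac\pi8+o(1))\sqrt{|\kappa_0|\eta}\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Rescale as in \eqref{param}, and let $\Gamma$ now denote the rescaled gap. We may assume $\Gamma\le C\beta$. By Lemma \ref{dist} we may also assume that $\Omega$ is smooth and strictly convex, with diameter less than $1$.

\emph{Step 1: the case $K\le\lambda^{-5}$.} Use normal coordinates at the center of an inscribed ball of radius $c\lambda^{-1/2}$, and let $\hat\Omega$ be the Euclidean convex hull of $\Omega$. We have $\exp_x^{-1}y=y-x+O(K)$. So for each $x\in\partial\Omega$ there is a unit vector $\xi$ with $\hat\Omega\subset\{y\cdot\xi\le x\cdot\xi+CK\}$, and $x\cdot\xi+CK\ge c\lambda^{-1/2}$. Therefore $(1-C'K\sqrt\lambda)\hat\Omega$ misses $\partial\Omega$ and is contained in $\Omega$.

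It follows that the first two eigenvalues of $\Omega$ and the Euclidean ones of $\hat\Omega$ differ by $O(K\lambda^{3/2})=o(\lambda^{-3})$. Theorem \ref{abf} gives $\Gamma\ge3\pi^2+c\lambda^{-3}$. This exceeds $G(\kappa_0\eta)$, since $\eta=o(\lambda^{-3})$. From now on $K>\lambda^{-5}$, and so $\lambda\to\infty$.

\emph{Step 2: choice of the modulus.} Fix a small $\tau>0$. In each case below $\psi$ is eventually $\alpha$-admissible, with $\alpha$ independent of the index.

\emph{Case I: $\kappa_0>0$ or $\eta_\infty=0$.} Let $b=\kappa_0\eta$, $\theta=\tau\sigma$, $\psi=(1-\theta)\psi_{b,1/2}$ and $g=1$. Then $\psi'\ge c\beta$. By \eqref{riccati}, the left side of \eqref{H2} is at least $2\theta(bs+\psi\psi')\ge\theta\psi\psi'$, while $\mathcal S\le C\psi\psi'$. The function $\tilde\psi(s)=\psi((1-\theta)s)\le\psi(s)$ comes from a dilated model, so $\Lambda(\tilde\psi)\ge(1-\theta)^2G(b)$ by \eqref{Lambda}.

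\emph{Case II: $\kappa_0<0$ and $0<\eta_\infty<\infty$.} Let $b=\kappa_0\eta_\infty-\tau$, $r=\frac12+\tau$ and $\psi=\tilde\psi=\psi_{b,r}$. Let $g$ be the multiple of $(\varphi_2/\varphi_1)'$ with $g(0)=1$. Then $(\varphi_1^2g')'=(2\psi'-G_r(b))\varphi_1^2g$, so $q=G_r(b)$. Since $\psi'$ is increasing and $\varphi_1^2g'$ vanishes at $0$ and at $r$, we have $g'\le0$. The left side of \eqref{H2} is at least $\tau s$, while $\mathcal S\le C_\tau s$. Also $\Lambda(\tilde\psi)\ge G_r(b)$.

\emph{Case III: $\kappa_0<0$ and $\eta_\infty=\infty$.} Let $g=1$ and
\[
\psi=\tilde\psi=-\sqrt{|\kappa_0|\eta}\,\sqrt{(\tfrac12+2\tau)^2-(s+\tau)^2}.
\]
Both $\psi'$ and $|\psi|$ are comparable to $\beta$, we have $\psi''\ge0$, and $-2\psi\psi'+2\kappa_0\eta s=2\tau|\kappa_0|\eta$. Comparison with the constant weight gives, for $\mu\ge0$,
\begin{equation}\label{caseIII}
\Lambda(\tilde\psi-\mu)\ge\pi^2\exp\Big(-2\int_0^{1/2}|\psi|-\mu\Big)=\pi^2\exp\Big(-\big(\tfrac\pi8+O(\tau)\big)\sqrt{|\kappa_0|\eta}-\mu\Big).
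\end{equation}

By Theorem \ref{logc}, in all cases
\begin{equation}\label{modulus}
Z\ge2\psi-\tau\sigma\sqrt\beta-\vartheta\bv\ge2c\beta s-\nu-\vartheta\bv,\qquad\vartheta=AK\to0 .
\end{equation}
Here $\nu=C\sqrt\beta$ in Cases I and II, and $\nu=C\beta$ in Case III. These constants, and those in Step 3, may depend on $\tau$.

\emph{Step 3: the set where $v$ is large is negligible.} Suppose $v$ attains its maximum over a geodesic segment at an interior point. Integrating \eqref{modulus} from that point to an endpoint, we see that on every segment
\begin{equation}\label{quasi}
\max v\le2\max_{\text{endpoints}}v+2\nu .
\end{equation}
Let $r$ be the distance from a point $x_0$ with $v(x_0)=0$. Integrate \eqref{modulus} in $x$ along the segment from $x_0$ to $y$, and use \eqref{quasi}. This gives
\begin{equation}\label{radial}
r\,\partial_rv\ge\tfrac12v+\tfrac12c\beta r^2-2\nu r .
\end{equation}
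Let $f=u_2/u$, where $u_2$ is a second eigenfunction, normalized by $\int f^2d\rho=1$. Then $\int f\,d\rho=0$ and $\int|\nabla f|^2d\rho=\Gamma$. The divergence theorem gives
\[
2\int r\,\partial_rv\,f^2d\rho=\int\big(f^2\Delta\tfrac{r^2}2+2rf\,\partial_rf\big)d\rho .
\]
With \eqref{radial}, and norms taken in $L^2(\rho)$, we obtain
\begin{equation}\label{moment}
\int vf^2d\rho\le n+1+(2\sqrt\Gamma+4\nu)\|rf\|-c\beta\|rf\|^2\le C\nu^2/\beta .
\end{equation}
The same bound holds with $1$ in place of $f$.

We claim that there is a level $a$ with
\begin{equation}\label{level}
\rho(v>a)\le\tfrac12,\qquad\int_{v>a}f^2d\rho=o(\sigma),\qquad\vartheta(a+\nu)=o(\sigma\nu).
\end{equation}
If $\eta_\infty>0$, take $a=K^{-1/2}\nu^2/\beta$ and use \eqref{moment}.

If $\eta_\infty=0$, consider a maximum point of $u_2^2/u$. It is interior, by the Hopf lemma. There $\nabla\log|u_2|=-\frac12\nabla v$, and $\Delta\log(u_2^2/u)\le0$ becomes $|\nabla v|^2\le2\lambda+4\Gamma$. By \eqref{radial}, $v\le C\sqrt\lambda$ at this point. Thus $u_2^2\le\|u_2\|_\infty^2e^{C\sqrt\lambda-v}$ everywhere. Take $a=C'\sqrt\lambda$ with $C'$ large. The integral in \eqref{level} is then at most $e^{-\sqrt\lambda}$, which is $o(\eta)$ because $\eta>\lambda^{-4}$. Also $K\sqrt\lambda=o(\eta)$. This proves \eqref{level}.

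\emph{Step 4: localization.} We combine the modulus with a decomposition into needles, as is done in $\R^n$ in \cite{ABF}. Let $P=\{v\le a\}$, and let $\bar f$ be the $\rho$-mean of $f$ on $P$. Apply Theorem \ref{needle} to $(f-\bar f)u^2\mathbf 1_P$.

On a needle, let $I$ be the smallest segment containing its intersection with $P$. By \eqref{quasi}, $v\le2a+2\nu$ on $I$. By \eqref{modulus}, the function $V=v-\frac12\log J$ satisfies the hypothesis of Lemma \ref{oneD} on $I$ with
\[
\omega=\tilde\psi-\mu,\qquad\mu=\tfrac12\tau\sigma\sqrt\beta+2\vartheta(a+\nu)+CK .
\]
The mean of $f$ on $I\cap P$ for the weight $e^{-2V}$ is $\bar f$. Hence $\int_If'^2e^{-2V}\ge\Lambda(\omega)\int_{I\cap P}(f-\bar f)^2e^{-2V}$. Integrating over the needles and using \eqref{level},
\[
\Gamma\ge\Lambda(\tilde\psi-\mu)\int_P(f-\bar f)^2d\rho\ge(1-o(\sigma))\,\Lambda(\tilde\psi-\mu).
\]
In Cases I and II, eventually $\mu\le\tau\sigma\sqrt\beta$, and $G(\kappa_0\eta)\ge c\beta$ with $c$ independent of $\tau$. So (1) follows from \eqref{Lambda} on letting $\tau\to0$. In Case III, $\mu=o(\sqrt\eta)$, and (2) follows from \eqref{caseIII}.
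\end{proof}

\subsection{Diameter bounded below}
We return to the original metric.

\begin{proposition}\label{long}
Suppose $\diam\Omega\to D\in(0,\infty)$ and $\lambda_1\to\infty$. If $\kappa_0>0$, then $\Gamma\ge(2-o(1))\sqrt{\kappa_0\lambda_1}$. If $\kappa_0=-k^2$, then $\Gamma\ge\exp(-(S_k(D)+o(1))\sqrt{\lambda_1})$.
\end{proposition}

At points with $\delta\ge c\lambda_1^{-1/2}$, magnify by $\sqrt{\lambda_1}$. Lemma \ref{limit} gives a convex limit $\mathcal C\ni0$ in $\R^n$, which we call a \emph{blow-up}. For an open convex Euclidean set $P$, let $\ell(P)=\lambda_1(P)^{-1/2}$, where $\lambda_1(P)$ is the bottom of the spectrum. Every blow-up has $\ell(\mathcal C)\le1$. We call a sequence of points a \emph{well} if $\delta\ge c\lambda_1^{-1/2}$ along it and its blow-ups have $\ell(\mathcal C)=1$.

\begin{lemma}\label{well}
Let $\Omega'\subset\Omega$ be open, and let $0\ne\phi\in H_0^1(\Omega')$ be bounded, with $|\Delta\phi+\lambda'\phi|\le\|\phi\|_\infty$ and $\lambda'/\lambda_1\to1$. Then points $x$ with $|\phi(x)|\ge\frac12\|\phi\|_\infty$ form a well.
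\end{lemma}
\begin{proof}
Normalize $\|\phi\|_\infty=1$ and extend $\phi$ by zero, so that $\Delta|\phi|\ge-2\lambda_1$. The bound on $\delta(x)$ follows from \eqref{holder}. After magnification, the mean value inequality gives $\int_{B_1}\phi^2\ge c$. Let $r=d(x,\cdot)$ and $\xi=(e^{-\eps r}-e^{-\eps R})_+$. Testing the equation with $\xi^2\phi$ gives
\[
\int|\nabla(\xi\phi)|^2\le(1+2\eps^2)\int\xi^2\phi^2+CR^ne^{-2\eps R}+o(1).
\]
Pass to the limit, and let $R\to\infty$ and then $\eps\to0$. We get $\lambda_1(\mathcal C)\le1$.
\end{proof}

\begin{lemma}\label{neck}
Let $x,y$ be wells, joined in $\Omega$ by a minimizing geodesic $\gamma$ whose length tends to $d$. If $\kappa_0>0$, then $d=0$. If $\kappa_0=-k^2$, then
\[
\max_\gamma v\le\max\{v(x),v(y)\}+\big(\tfrac12S_k(d)+o(1)\big)\sqrt{\lambda_1}.
\]
\end{lemma}
\begin{proof}
Since $\delta''\le C\delta$ along $\gamma$, we have $\delta\ge c\lambda_1^{-1/2}$ and $|\nabla v|\le C\sqrt{\lambda_1}$ there. So we may assume $d>0$. Divide $\gamma$ into $N\ge2$ equal pieces, with $l=d/N$ much smaller than the convexity radius, and put $t_i=il$. Let $\mathcal C_i$ be the blow-ups at the division points, in a parallel frame. Let $P_i$ be the projection of $\mathcal C_i$ to $\gamma'^\perp$. Then $\ell(P_i)\ge\ell_i:=\ell(\mathcal C_i)$.

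Let $t_i<t<t_j$ with $j\le i+2$. Write $A\xi+B\xi'$ for the limiting value at $t$ of the normal Jacobi field with values $\xi,\xi'$ at $t_i,t_j$. Geodesics joining points of $\Omega$ near $\gamma(t_i)$ and $\gamma(t_j)$ stay in $\Omega$, and after magnification they converge to lines parallel to $\gamma'$. So every blow-up at points $\gamma(t')$, $t'\to t$, contains
\begin{equation}\label{cylinder}
\R\times(AP_i+BP_j).
\end{equation}
By Rauch's theorem, $|A\xi|\ge\frac{\sn_{\kappa_0}(t_j-t)}{\sn_{\kappa_0}(t_j-t_i)}|\xi|$, and similarly for $B$. The Brunn--Minkowski inequality $\ell(P+P')\ge\ell(P)+\ell(P')$ for convex sets \cite{BL} therefore gives
\begin{equation}\label{BM}
\ell(AP+BP')\ge\frac{\sn_{\kappa_0}(t_j-t)\,\ell(P)+\sn_{\kappa_0}(t-t_i)\,\ell(P')}{\sn_{\kappa_0}(t_j-t_i)}.
\end{equation}
In particular $2\cs_{\kappa_0}(l)\,\ell_i\ge\ell_{i-1}+\ell_{i+1}$, while $\ell_0=\ell_N=1$ and $0<\ell_i\le1$. This is impossible if $\kappa_0>0$. If $\kappa_0=-k^2$, the discrete maximum principle gives $\ell_i\ge\bar\ell(t_i)$, where
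\[
\bar\ell(t)=\frac{\cosh(k(t-d/2))}{\cosh(kd/2)}.
\]

Fix $\eps>0$. Choose open convex sets $P_i'\Subset P_i$ containing $0$, with $\ell(P_i')\ge(1-\eps)\bar\ell(t_i)$. For $t_i<t<t_{i+1}$ put $P(t)=AP_i'+BP_{i+1}'$. By \eqref{BM},
\[
\lambda_1(P(t))\le1+Q(t)^2,\qquad Q=\big((1-\eps)^{-2}\bar\ell^{-2}-1\big)^{1/2}.
\]
Uniformly in $t$, the sets $P(t)$ are bounded, contain a ball about $0$, and have a fixed neighborhood inside $AP_i+BP_{i+1}$.

The magnified functions $u/u(\gamma(t'))$ converge on \eqref{cylinder} to a positive solution $\hat u$ of $\Delta\hat u+\hat u=0$. Let $\varphi$ be the first eigenfunction of $P(t)$, with maximum $1$. Harnack's inequality gives $\hat u(0,\cdot)\ge c\,\hat u(0,0)$ on $P(t)$, and $\varphi(0)\ge c$. On $(0,R)\times P(t)$, compare $\hat u(s,\xi)$ with the subsolution $\varphi(\xi)\sinh(Q(R-s))/\sinh(QR)$, by applying the maximum principle to their quotient. Let $R\to\infty$, and argue in the same way in the opposite direction. We get
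\[
|\log\hat u(T,0)-\log\hat u(0,0)|\le Q(t)T+C_\eps\qquad(T>0).
\]
Take $T=C_\eps/\eps$. By compactness, far enough along the sequence, $v$ changes by at most $(Q(t)+2\eps)T$ between $\gamma(t)$ and $\gamma(t+T\lambda_1^{-1/2})$, for all $t$ at distance at least $\eps$ from the $t_i$. Near the $t_i$ we use $|\nabla v|\le C\sqrt{\lambda_1}$. Sum from the nearer endpoint of $\gamma$, let $\eps\to0$, and use \eqref{action}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
Let $u_1>0$ and $u_2$ be orthonormal eigenfunctions, and let $x$ be a maximum point of $u_1$. By Lemma \ref{well}, $x$ is a well.

Suppose $\kappa_0>0$, and fix $\kappa'\in(0,\kappa_0)$. By Proposition \ref{small}, if $r>0$ is small and fixed, then $\Omega'=\Omega\cap B(x,r)$ eventually satisfies $\Gamma(\Omega')\ge2\sqrt{\kappa'\lambda_1(\Omega')}$. Let $\Omega''=\Omega\setminus\overline B(x,r/2)$. Then $\lambda_1(\Omega'')\ge(1+c)\lambda_1$. Otherwise Lemma \ref{well} would give a well in $\Omega''$, contrary to Lemma \ref{neck}. The IMS localization formula now gives
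\[
\lambda_2\ge\min\{\lambda_2(\Omega'),\lambda_1(\Omega'')\}-Cr^{-2}\ge\lambda_1+2\sqrt{\kappa'\lambda_1}-Cr^{-2}.
\]

Suppose $\kappa_0=-k^2$. We may assume $\Gamma\le\exp(-S_k(D)\sqrt{\lambda_1})$. Let $f=u_2/u_1$ and $\phi=u_2-f(x)u_1$. Then $\|\phi\|_\infty\ge\operatorname{vol}(\Omega)^{-1/2}$ and $|\Delta\phi+\lambda_1\phi|=\Gamma|u_2|\le\|\phi\|_\infty$. So a maximum point $y$ of $|\phi|$ is a well. Let $\gamma$ join $x$ to $y$.

We have $Lf=-\Gamma f$ and $\int u_1^2|\nabla f|^2=\Gamma$. Interior estimates on balls of radius $c\lambda_1^{-1/2}$ give $u_1|\nabla f|\le C\lambda_1^{n/4}\sqrt\Gamma$ on $\gamma$. Hence
\begin{equation}\label{capacity}
\operatorname{vol}(\Omega)^{-1/2}\le|\phi(y)|=u_1(y)|f(y)-f(x)|\le CD\lambda_1^{n/4}\sqrt\Gamma\,\exp\big(\max_\gamma v-v(y)\big).
\end{equation}
Since $v(x)\le v(y)$, Lemma \ref{neck} completes the proof.
\end{proof}

\subsection{Proofs of the lower bounds}

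\begin{proof}[Proof of \eqref{comparison}]
If $\kappa<0$, decrease $\kappa_0$ so that $\kappa<\kappa_0<0$. Suppose that \eqref{comparison} fails along a sequence whose inradius tends to $0$. Then $\lambda_1\to\infty$, and we may assume that $D$ and $\eta$ converge.

If $\eta$ stays bounded, then $D\to0$ and $G(\kappa_0\eta)-G(\kappa\eta)\ge c\eta$. Proposition \ref{small} and Lemma \ref{modelasym}(1) give $\Gamma>\bar\Gamma$, a contradiction. If $\eta\to\infty$, then Propositions \ref{small} and \ref{long} give $\Gamma\ge(2-o(1))\sqrt{\kappa_0\lambda_1}$ for $\kappa_0>0$, and
\[
D^2\Gamma\ge\exp\big(-(1+o(1))S_{\sqrt{-\kappa_0}}(D)\sqrt{\lambda_1}\big)
\]
for $\kappa_0<0$. Since $\kappa<\kappa_0$, Lemma \ref{modelasym}(2), (3) and the identity $\bar\Gamma(0,D,\lambda_1)=3\pi^2/D^2$ again give $\Gamma>\bar\Gamma$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{hyp}]
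The lower bound in (b) follows from Propositions \ref{small} and \ref{long} with $\kappa_0=-1$. Proposition \ref{small} also shows, by contradiction, that $D^2\Gamma\ge3\pi^2e^{-C\sqrt\eta}$ for $D\le D_0(n)$. This is (a) for such $D$.

For $D\ge D_0$ it suffices to prove $\Gamma\ge e^{-CB}$, where $B=\sqrt{\lambda_1}e^{D/2}$. Recall that $\lambda_1\ge\frac14$ and $\operatorname{vol}\Omega\le e^{CD}$. We may assume that $\Gamma\|u_2\|_\infty\le\operatorname{vol}(\Omega)^{-1/2}$ and $\Gamma\le1$. Define $x,\phi,y$ as in the proof of Proposition \ref{long}. By \eqref{holder}, $\delta(x),\delta(y)\ge c\lambda_1^{-1/2}$.

Parametrize $\gamma$ by $[-d/2,d/2]$. Since $\Omega$ is an intersection of half-spaces, $\sinh\delta(\gamma(s))$ is an infimum of solutions of $y''=y$. So it is at least $c\cosh(s)/B$. Therefore $|\nabla v|\le C(\delta^{-1}+\sqrt{\lambda_1})\le CB/\cosh s$, and $v$ varies by at most $CB$ on $\gamma$. Using balls of radius $c/B$, we obtain \eqref{capacity} with $B^{n/2}$ in place of $\lambda_1^{n/4}$. This gives $\Gamma\ge e^{-CB}$.
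\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
Suppose there are counterexamples for a sequence of metrics converging to the round one. By Theorem \ref{main} with $\kappa=0$, their inradii are bounded below. Lemma \ref{limit} gives a convex domain $\mathcal C$ in the round sphere with $\Gamma(\mathcal C)\le3\pi^2/D^2$, where $D=\diam\mathcal C$. We show that this is impossible.

Exhaust $\mathcal C$ by smooth strictly convex domains. By \cite[Theorem 1.2]{DSW}, each of them satisfies
\begin{equation}\label{sphere}
Z+(n-1)\tan s\ge2\psi(s)
\end{equation}
with $\psi=\psi_0=\frac\pi D\tan\frac{\pi s}D$. By \cite[Theorem 3.6]{SWW}, if \eqref{sphere} holds for $\psi(\cdot,0)$, then it holds for all $\psi(\cdot,t)$, provided that $\psi\ge0$ is smooth, $\psi(0,t)=0$, and
\[
\partial_t\psi\le\psi''-2\psi\psi'+2\tan s\,(\lambda_1+\psi^2-\psi').
\]
For $\psi_0$ the right side is at least $2\tan s\,(\lambda_1(\mathcal C)-\pi^2/D^2)$. This is positive, since the isodiametric and Faber--Krahn inequalities give $\lambda_1(\mathcal C)\ge\lambda_1(B_{D/2})>\pi^2/D^2$. Take a nonzero $\xi\ge0$ in $C_c^\infty(0,D/2)$. For a small $\eps$, independent of the subdomain, we may use $\psi=\psi_0+\eps(1-e^{-t})\xi$. So \eqref{sphere} holds with $\psi_0+\eps\xi$.

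Apply Theorem \ref{needle} to $u_1u_2$. On each needle, $y=-(\log J)'/(n-1)$ satisfies $y'\ge1+y^2$, so it increases by at least $2\tan s$ over a length $2s$. Thus $V=v-\frac12\log J$ satisfies the hypothesis of Lemma \ref{oneD}, scaled to length $D$, with $\omega=\psi_0+\eps\xi$. Hence $\Gamma(\mathcal C)\ge\Lambda(\omega)$. The function $\varphi=\sin\frac{\pi s}D$ satisfies $\varphi''-2\omega\varphi'\le-\frac{3\pi^2}{D^2}\varphi$, strictly somewhere. Integrating against the positive minimizer for $\Lambda(\omega)$ gives $\Lambda(\omega)>3\pi^2/D^2$, a contradiction.
\end{proof}

\section{Eigenvalue Asymptotics of Thin Tubes}

The domains below are modeled on the necks of \cite{BCNSWW,KN}. The balancing of the two ends by continuity is taken from \cite{KN}.

Let $(s,\xi)$ be Fermi coordinates along a geodesic $\gamma$, with Jacobi operator $R(s)$. Let $A(s)$ be an even smooth family of invertible $(n-1)\times(n-1)$ matrices, and set
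\[
\Omega_\eps=\{|A(s)\xi|<\eps\}\cap B(\gamma(s_\eps),D/2),\qquad s_\eps\to0 .
\]
Let $\mu(s)$ be the first Dirichlet eigenvalue of $\{|A(s)\xi|<1\}\subset\R^{n-1}$. We use two choices of $A$.
\begin{enumerate}
\item[(A)] In $\mathbb H^n$, with $D$ arbitrary, take $A=I/\cosh(ks)$ with $0<k<1$. Then $\mu(s)=\mu(0)/\cosh^2(ks)$.
\item[(B)] In any $M$, take $A=A_0(I+\frac{s^2}2(R(0)+\theta I))$ with $\theta>0$, and $D$ small depending on $A_0$ and $\theta$. The first variation of the eigenvalue gives
\[
\mu(s)=\mu(0)(1+bs^2+O(s^4)),\qquad b=\theta+\frac{\int\langle R(0)\nabla\varphi,\nabla\varphi\rangle}{\int|\nabla\varphi|^2},
\]
where $\varphi$ is the first eigenfunction of $\{|A_0\xi|<1\}$.
\end{enumerate}

\begin{proposition}\label{tubes}
For small $\eps$ the domain $\Omega_\eps$ is convex. In case {\rm(B)} with $b>0$ we have $\Gamma\le(2+o(1))\sqrt{b\lambda_1}$. In case {\rm(A)}, and in case {\rm(B)} with $b<0$, one can choose $s_\eps$ so that
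\begin{equation}\label{upper}
\limsup_{\eps\to0}\frac{\log\Gamma}{\sqrt{\lambda_1}}\le-\int_{-D/2}^{D/2}\Big(\frac{\mu(s)}{\mu(D/2)}-1\Big)^{1/2}ds .
\end{equation}
\end{proposition}
\begin{proof}
A geodesic $(s(t),\xi(t))$ joining two points of $\Omega_\eps$ stays in the ball and within $O(\eps)$ of $\gamma$. Put $Y=A\xi$ and $N=A'A^{-1}$. The geodesic equations give
\begin{align*}
\tfrac12\tfrac{d^2}{dt^2}|Y|^2={}&|\dot Y|^2+2\dot s\langle Y,N\dot Y\rangle+\dot s^2\big\langle Y,\big((A''-AR)A^{-1}-2N^2\big)Y\big\rangle\\
&+O(\eps)(|\dot Y|^2+\dot s^2|Y|^2).
\end{align*}
In case (A), the second term vanishes at critical points of $|Y|^2$, and the third is $(1-k^2)\dot s^2|Y|^2$. In case (B), $N=O(D)$ and the third term is $(\theta+O(D))\dot s^2|Y|^2$. In both cases $|Y|$ has no positive interior maximum, so $\Omega_\eps$ is convex.

On $\Omega_\eps$ the metric is Euclidean up to a factor $1+O(\eps^2)$, which changes $\lambda_1$ and $\lambda_2$ by $O(1)$. In the Euclidean metric, slicing gives
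\begin{equation}\label{slice}
\int|\nabla\phi|^2\ge\int\big((\partial_s\phi)^2+\eps^{-2}\mu(s)\phi^2\big),\qquad\phi\in H_0^1(\Omega_\eps).
\end{equation}
Equality holds up to $O(1)\int\phi^2$ when $\phi$ is a function of $s$ times the normalized first eigenfunction of the cross-section. If $b>0$, the harmonic approximation at $s=0$ now bounds $\lambda_1$ from below and $\lambda_2$ from above, which gives the claim.

In the other cases $\mu$ is strictly decreasing in $|s|$. For a small fixed shift $s_\eps=\pm a$, \eqref{slice} shows that $u_1^2$ concentrates at the corresponding end as $\eps\to0$. By continuity we can choose $s_\eps\to0$ so that $\{s>0\}$ carries half of the mass. Then $\eps^2\lambda_1\to\mu(D/2)$. For Lipschitz $\Psi=\Psi(s)$ we have Agmon's identity
\[
\int|\nabla(e^\Psi u_1)|^2=\int(\lambda_1+|\nabla\Psi|^2)e^{2\Psi}u_1^2 .
\]
Together with \eqref{slice}, it gives, for each fixed $a>0$,
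\[
\int_{|s|<a}u_1^2\le\exp\Big(-2\sqrt{\lambda_1}\Big(\int_a^{D/2}\Big(\frac{\mu(s)}{\mu(D/2)}-1\Big)^{1/2}ds-o(1)\Big)\Big).
\]
The function $f=\max(-1,\min(s/a,1))$ has variance $1-o(1)$ for the measure $u_1^2\,d\mathrm{vol}$. Hence $\Gamma\le2a^{-2}\int_{|s|<a}u_1^2$, and \eqref{upper} follows as $a\to0$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{hyp}]
In case (A) the right side of \eqref{upper} is $-S_k(D)$. Letting $k\to1$ completes the proof of Theorem \ref{hyp}(b).

Suppose now that some plane in $M$ has curvature less than $\kappa$. Choose $\gamma$ and a unit normal $\xi_0$ with $\langle R(0)\xi_0,\xi_0\rangle<\kappa$. Take $\{|A_0\xi|<1\}$ very thin in the direction $\xi_0$, and take $\theta$ small. We can then arrange that $b<\kappa$ and $b\ne0$. If $b>0$, Proposition \ref{tubes} and Lemma \ref{modelasym}(2) show that $\Omega_\eps$ violates \eqref{comparison}.

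If $b<0$, the right side of \eqref{upper} is $-(\frac\pi8+O(D^2))\sqrt{|b|}\,D^2$. For fixed $D$, the quantity $\lambda^{-1/2}\log\bar\Gamma(\kappa,D,\lambda)$ tends to $0$ if $\kappa\ge0$. If $\kappa<0$, it tends to $-S_{\sqrt{-\kappa}}(D)$, by the classical tunneling asymptotics for a symmetric double well on an interval. These limits are locally uniform in $D>0$. Since $b<\kappa$, inequality \eqref{comparison} again fails for small $D$ and $\eps$. This proves the converse in Theorem \ref{main}.
\end{proof}

\end{document}
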